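# A flat grammar index: a short proof of the Claude–Navarro–Pacheco theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Claude, Navarro and Pacheco showed that any grammar of size $G$ with $g$ symbols, generating a text of length $n$, can be indexed in about $G\lg n+2G\lg g+\epsilon g\lg g$ bits, with a search time independent of the grammar's height. We give a simpler proof. It stores the rules in one plain array and needs no grammar tree, succinct trees, succinct permutations or level-ancestor queries. It also removes the parameter $\epsilon$ from both the space and the time.

## 1. Introduction

A grammar for $T[1..n]$ has one rule per nonterminal and generates only $T$. It has $g$ symbols (terminals and nonterminals), its right-hand sides have total length $G$, and its parse tree has height $h$. As in [10], the alphabet is $[1..\sigma]$ and every symbol is used in deriving $T$, so $g\le G+1$.

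We use a word RAM with $\Theta(\lg(n+G))$-bit words. Logarithms inside $O(\cdot)$ are at least 1. Working space excludes the $O(G)$ words in which the input is held and cleaned up. This last convention matters only if there are rules of length 0 or 1, since otherwise $G<2n$.

### Previous results

Improving on [7, 8], Claude, Navarro and Pacheco proved the following.

> **Theorem A** ([10], Theorem 1 of the arXiv version). For any $0<\epsilon\le1$ there is a structure of $G\lg n+2G\lg g+\epsilon g\lg g+o(G\lg g)+O(G)$ bits that finds the $occ$ occurrences of a pattern $P[1..m]$ in time
> $$O\big((m^2/\epsilon)\lg\lg n+(m+occ)(1/\epsilon+\lg g/\lg\lg g)\big).$$
> It extracts any substring of length $\ell$ in time $O(\ell+h\lg(G/h))$. It is built in $O(n+G\lg G)$ time and $O(n\lg n)$ bits of working space.

To my knowledge, theirs is the only published proof of these bounds. Other indexes are faster on long patterns but do not imply Theorem A. Christiansen et al. [5, Appendix A] index any grammar with search time $O(m\lg n+occ\lg^\delta n)$, for constant $\delta>0$. They use $O(G)$ words, with an unspecified constant, and a randomized construction. The indexes of [21, 22] search in time $O(m+(occ+1)\lg^\delta n)$, but build their own parse of the text. See [23] for a survey.

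### What is new

> **Theorem 1.** There is a structure of
> $$G\lg n+2G\lg g+O(G+G\lg g/\lg\lg G)$$
> bits that finds the $occ$ occurrences of $P[1..m]$ in time
> $$O\big(m^2\lg\lg n+(m+occ)\lg g/\lg\lg g\big).$$
> It extracts any substring of length $\ell$ in time $O(\ell+h\lg(G/h))$. It is built deterministically in $O(n+G\lg G)$ time and $O(n\lg n)$ bits of working space.

This implies Theorem A for all $\epsilon$ at once.

We keep the standard search strategy [19, 7, 8]: cut the pattern in two, match the halves with a range query, and follow the copies upwards. The simplification is in the representation, and rests on three observations.

1. **The grammar tree is unnecessary.** In [10] the rules are nested in a pruned parse tree, whose leaves partition $T$ and thereby give all offsets. Using that tree takes a succinct tree, a label sequence, and a permutation with inverse between nodes and symbol names. But the expansions of all the normalized rules have total length at most $2n$. So we can simply concatenate the rules in order of their names and store prefix sums.
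2. **One sorted array serves both phases of the search.** It finds the pattern halves, and it lists the uses of a symbol. No separate sequence with *select* is needed.
3. **The two path tries need not be stored.** In [10] each is a succinct tree with level ancestors, plus a further permutation with inverse. Their parent pointers are already in the rule array, and a few explicit paths supply the rest. These paths fit in the space saved by leaving the rule ends out of the range structure.

The $2n$ bound is known from the analysis of irreducible grammars [20, 4]. The explicit paths adapt an idea of Bille et al. [3, Section 6]. Sections 3–6 contain the whole argument about grammars. Section 7 proves two generic search lemmas, which [10] sketches or cites.

## 2. Tools

We use three standard facts. All bounds are deterministic and worst-case.

**Fact 1 (monotone sequences).** A nondecreasing sequence of $N$ integers in $[0..U]$ can be stored in $O(N+U)$ bits, in $O(N+U)$ time, so that reading an entry and counting the entries $\le y$ take $O(1)$ time. (Write the gaps in unary and use bitvector rank and select [17, 6].)

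**Fact 2 (predecessors).** On $k$ sorted keys from $[0..U]$, one can build in $O(k)$ time an $O(k)$-word structure that answers predecessor queries in $O(\lg\lg U)$ time [14, Section 2.5].

**Fact 3 (common prefixes).** A string of length $O(n)$ over $[1..n]$ can be preprocessed in $O(n)$ time and words so that the length of the longest common prefix of any two suffixes is found in $O(1)$ time. (Use the suffix and LCP arrays [18] with range minima [24].)

## 3. The layout

Assume $n\ge2$, as $n=1$ is trivial. Write $\exp(X)$ for the string generated by a symbol $X$, and $\mathrm{len}(X)$ for its length.

We normalize the grammar as in [10]. Going bottom-up, erase each nonterminal whose rule has become empty, and replace each nonterminal whose rule is a single symbol by that symbol. Then replace each nonterminal that occurs exactly once in the right-hand sides by its rule. This second step does not change how often the other symbols occur. Both steps take $O(G)$ time: in the second, writing out the surviving rules recursively reads each removed rule once. Now:

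- **(N1)** Every rule has at least two symbols.
- **(N2)** Every nonterminal except the start symbol $S$ occurs at least twice in the right-hand sides.

None of $g,G,h$ has increased. The bounds of Theorem 1 are monotone in $g$ and $G$, up to the constants in the $O$-terms, and we use $h$ only as an upper bound on the height. So from now on $g$ and $G$ refer to the normalized grammar. Let $r$ be its number of rules.

**Lemma 2.** The sum $M$ of $\mathrm{len}(X)$ over all nonterminals $X$ is at most $2n$.

*Proof.* $M$ is also the sum of $\mathrm{len}(Y)$ over all occurrences of symbols $Y$ in right-hand sides. By (N2), $M\ge2(M-n)$. ∎

In particular $G\le 2n$. Also $\lg n\le G$, because $n$ is at most the product of the rule lengths. So $O(1)$ words of bookkeeping cost $O(G)$ bits.

Number the symbols $1,\dots,g$ in lexicographic order of their reversed expansions, breaking ties arbitrarily. The map from letters to symbol numbers is increasing, so Fact 1 gives it and its inverse. We store four more sequences, indexed by *positions* $1,\dots,G$.

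**The rules.** The plain array $R[1..G]$ is the concatenation of the right-hand sides, in order of their left-hand sides.

**The owners.** Let $\mathrm{own}(p)$ be the nonterminal whose rule contains position $p$. This sequence is nondecreasing, and we store it by Fact 1. That also gives the first and last position of each rule. The terminals are the symbols that own no position.

**The prefix sums.** Let $E[p]=\mathrm{len}(R[1])+\dots+\mathrm{len}(R[p])$ and $E[0]=0$. By Lemma 2, $E[G]\le2n$. Store the low $\lceil\lg(2n/G)\rceil$ bits of each entry in a plain array. The high parts are nondecreasing and at most $G$, so Fact 1 stores them. (This is Elias–Fano coding [11, 12].) If the rule containing $p$ starts at position $f$, put
$$\mathrm{off}(p)=E[p-1]-E[f-1].$$
This is the number of letters the rule generates before position $p$.

**The sorted positions.** Let $\mathrm{tail}(p)$ be the expansion of the symbols that follow position $p$ in its rule. The plain array $A[1..G]$ lists the positions $p$ in lexicographic order of $\mathrm{tail}(p)$, with ties broken by $R[p]$.

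All these values are available in $O(1)$ time. Write $V[c]=R[A[c]]$. Exactly the $r$ rule ends have empty tails. They therefore occupy $A[1..r]$, and $V[1..r]$ is nondecreasing.

## 4. Extraction

### Arbitrary substrings

Descend the parse tree from $S$ to the first requested letter, choosing each child by binary search on $\mathrm{off}$. Then continue the depth-first traversal until $\ell$ letters have been output.

The descent meets at most $h$ rules. They are distinct, so their lengths $d_j\ge2$ sum to at most $G$. With $x=\max(2,G/h)$, the binary searches cost on the order of
$$\sum_j\lg d_j\le\sum_j(\lg x+d_j/x)\le h\lg x+h.$$
Every other visited node lies on the path to the last requested letter, or in a subtree that is output entirely. By (N1) there are $O(h+\ell)$ such nodes. The total time is $O(\ell+h\lg(G/h))$.

### Prefixes and suffixes

For searching we must read the ends of an expansion without paying for the height.

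**Lemma 3.** Suppose a rooted forest on $[1..g]$ has $r$ edges, and parents are available in $O(1)$ time. With $\frac12r\lg g+O(G)$ extra bits, built in $O(g)$ time, we can list the path from the root to any node $v$ so that, for every $t\ge1$, the first $t$ nodes cost $O(t)$ time.

*Proof.* Roots have depth 0. Group the $r$ non-root nodes by depth modulo 7 and *mark* the smallest of the seven groups. The *stub* of a marked node of depth $d$ consists of the first $q=\lfloor d/7\rfloor$ nodes on the path from the root to it. If $q\ge1$, the last node of the stub has at least $d-q\ge6q$ proper descendants.

Write down, once each, the nonempty stubs that are not proper prefixes of other stubs. Their last nodes have disjoint subtrees, so their total length is at most $r/6$. For each marked node, store $q$ and the address of a written stub that begins with its own. Fact 1, applied to the sorted list of marked nodes, recognizes a marked node and locates its record. In all we store at most $r/6+2r/7\le r/2$ numbers of $\lceil\lg g\rceil$ bits. A depth-first search finds the last node of every stub, and a bottom-up pass finds a written stub extending it.

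Given $v$, look for a marked node among $v$ and its six nearest ancestors, and let $q$ be the length of its stub. If there is none, then $v$ has depth at most 6, and we put $q=0$. In both cases $v$ has depth at most $7q+12$. List the first $q$ nodes from the stub. If node $q+1$ is requested, walk from $v$ to the root, pushing the nodes on a stack, and continue from the stack. The walk costs $O(q+1)=O(t)$. ∎

**Lemma 4.** With $r\lg g+O(G)$ extra bits, the first $\ell\ge1$ letters of any $\mathrm{tail}(p)$, or of any reversed $\exp(X)$, can be output in $O(\ell)$ time. (A shorter string is output whole.)

*Proof.* As in [15], let the parent of a nonterminal be the first symbol of its rule. We read this parent from $R$. The resulting forest has $r$ edges, and its roots are the terminals. The following procedure outputs $\exp(X)$, listing the path lazily by Lemma 3.

    print(X):
        let Y_0, Y_1, ..., Y_d = X be the path from the root to X
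        output the letter Y_0
        for j = 1, ..., d:
            for each symbol Z after the first in the rule of Y_j:
                print(Z)

To output $\mathrm{tail}(p)$, call `print` on the symbols after $p$ in its rule, and halt after $\ell$ letters. Each call begins by outputting a letter, so there are at most $\ell$ calls. Each listed node either begins a call or, by (N1), immediately causes one. So at most $2\ell$ nodes are listed, and the time is $O(\ell)$.

For reversed expansions, use a second forest defined by last symbols, and read the rules from right to left. ∎

## 5. Locating a pattern

Put $\lambda=1+\lg g/\max(1,\lg\lg G)$. Since $g\le G+1$, we have $\lambda=O(\lg g/\lg\lg g)$. The next two lemmas do not concern grammars and are proved in Section 7.

**Lemma 5 (prefix search).** Consider a sorted list of $O(G)$ strings over $[1..\sigma]$, each of length at most $n$. Suppose the first $m$ letters of any of them can be read in $O(m)$ time. With $O(G)$ extra bits, the interval of strings that start with a given $Q[1..m]$ is found in $O(m\lg\lg n)$ time. Construction takes $O(G)$ time, given constant-time access to letters and common-prefix lengths.

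**Lemma 6 (range reporting).** A sequence of $N\le G$ values in $[1..g]$ can be stored in $N\lg g+O(G\lambda)$ bits so that, given intervals $I$ and $J$, the $k$ indices in $J$ with values in $I$ are reported in $O((k+1)\lambda)$ time. Construction takes $O(G\lambda)$ time and $O(G)$ words.

Apply Lemma 5 to the reversed expansions of the symbols $1,\dots,g$, and to the tails of $A[1],\dots,A[G]$. Lemma 4 supplies the letters. Store $V[1..r]$ by Fact 1 and $V[r+1..G]$ by Lemma 6.

These last two structures list all $c$ with $V[c]=X$. Through $A$, they therefore list the $k$ positions $p$ with $R[p]=X$, in $O((k+1)\lambda)$ time. The search is as follows.

    report(X, o):
        if X = S: output o + 1
        else for each position p with R[p] = X:
            report(own(p), off(p) + o)

    locate(P[1..m]):
        if m = 1: report(the terminal P[1], 0)
        for i = 1, ..., m-1:
            I = interval of symbols whose expansion ends with P[1..i]
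            J = interval of c such that tail(A[c]) starts with P[i+1..m]
            for each c in J with V[c] in I:
                p = A[c]
                report(own(p), off(p+1) - i)

Since $P[i+1..m]$ is nonempty, $J\subseteq[r+1..G]$. So the inner loop is one query to Lemma 6, and $p+1$ lies in the same rule as $p$.

**Correctness.** The parse-tree nodes labelled $X\ne S$ correspond one-to-one to pairs consisting of a position $p$ with $R[p]=X$ and a node labelled $\mathrm{own}(p)$, the parent. The child starts $\mathrm{off}(p)$ letters after the parent starts. By induction from $S$ downwards, `report(X, o)` outputs, once for each node labelled $X$, the text position $o$ letters after the start of that node. This settles $m=1$.

For $m\ge2$, each occurrence has a unique lowest node $v$ covering it. The occurrence starts in a child of $v$, given by a position $p$, and has $i$ letters in that child, where $1\le i<m$. Thus $v$ is labelled $\mathrm{own}(p)$, and
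$$\exp(R[p])\text{ ends with }P[1..i],\qquad \mathrm{tail}(p)\text{ starts with }P[i+1..m].\tag{$*$}$$
Conversely, take any $(p,i)$ satisfying $(*)$ and any node $v$ labelled $\mathrm{own}(p)$. They give an occurrence at offset $\mathrm{off}(p+1)-i$ in $v$, whose triple is exactly $(v,p,i)$. Now `locate` enumerates the pairs $(p,i)$ satisfying $(*)$, and `report` enumerates the nodes $v$. So each occurrence is output exactly once.

**Time.** The prefix searches cost $O(m^2\lg\lg n)$. The recursion trees of `report` have $occ$ leaves in total. By (N2), every other call makes at least two recursive calls, except possibly the first call when $m=1$. So there are $O(occ)$ calls.

There is at most one range query per call and one per value of $i$, and each index reported causes a call. The range queries therefore cost $O((m+occ)\lambda)$ in total. This gives the search time in Theorem 1.

## 6. Space and construction

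| Component | Bits, up to an additive $O(G)$ |
|---|---|
| Rules $R$ | $G\lg g$ |
| Prefix sums $E$ | $G\lg(n/G)$ |
| Sorted positions $A$ | $G\lg G$ |
| Range structure on $V[r+1..G]$ | $(G-r)\lg g+O(G\lambda)$ |
| Stubs of both forests | $r\lg g$ |
| Letter map, owners, $V[1..r]$, prefix search | $O(G)$ |

The sum is $G\lg n+2G\lg g+O(G\lambda)$, as claimed.

To build the index, expand all the normalized rules, in any order, into one string $W$. By Lemma 2 and (N1), $|W|\le2n$ and this takes $O(n)$ time. Every expansion and every tail is a substring of $W$ with known endpoints.

Apply Fact 3 to $W$ and to its reverse. Any two tails, or any two reversed expansions, can then be compared in $O(1)$ time. Merge sort yields the symbol numbering and $A$ in $O(G\lg G)$ time. The other components take $O(G\lambda)=O(G\lg G)$ time. Since $G\le2n$, the working space is $O(n\lg n)$ bits.

This proves Theorem 1, given Lemmas 5 and 6.

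## 7. The two generic searches

Both proofs use known techniques. We include them so that every bound, including deterministic construction, rests only on Facts 1–3.

### Proof of Lemma 5

This is blind search [13] on a sample, as in [10]. Sample every $\lceil\lg n\rceil$-th string, starting with the first, and append the end marker 0 to each sample. Build the compacted trie of the samples, in which equal samples share a leaf. This takes linear time by inserting them in order, using the common-prefix lengths of neighbours.

Do not store the edge labels. Each node stores its string depth, its interval of samples, and its outgoing edges keyed by first letter (Fact 2). This takes $O(\lg n)$ bits per sample, hence $O(G)$ bits.

Given $Q$, start at the root. At a node of string depth $d<m$, follow the edge with first letter $Q[d+1]$. Stop when there is no such edge or the depth is at least $m$. This costs $O(m\lg\lg n)$ time. Read the first $m$ letters of any sample below the last node. They give the labels of the traversed path, up to depth $m$.

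An ordinary trie search for $Q$ follows an initial part of this same path, so we can now run it. It ends by exhausting $Q$, by a mismatch inside an edge, or at a node with no matching edge. In the last case, one predecessor query places the next letter among the edges. In every case, the stored intervals tell us which samples are smaller than $Q$ and which start with $Q$.

Each end of the wanted interval is now known up to $O(\lg n)$ consecutive strings. Binary search finds it with $O(\lg\lg n)$ comparisons, each costing $O(m)$. ∎

### Proof of Lemma 6

This is a multiary wavelet tree [2, 1], laid out as in [9], with block counts as in [16]. Let $\beta=\max(1,\lfloor\frac14\lg\lg G\rfloor)$ and $b=2^\beta$. Shift the values to $[0..g-1]$ and cut their $\lceil\lg g\rceil$ bits into $L=O(\lambda)$ digits of at most $\beta$ bits, most significant first.

List 1 consists of the indices $1,\dots,N$. List $t+1$ is list $t$ stably sorted by the $t$-th digit of the values. For each $t\le L$, store the $t$-th digits, in the order of list $t$, as an array $D_t$. These arrays take $N\lceil\lg g\rceil$ bits in total.

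**One level.** With $O(G)$ more bits we support three operations.

- **(a)** In $O(1)$ time, compute $C_t(d,i)$: the number of digits smaller than $d$ in $D_t$, plus the number equal to $d$ in $D_t[1..i]$.
- **(b)** In $O(1)$ time, map a place in list $t+1$ to the place of the same index in list $t$.
- **(c)** Report the $k$ places in a given range of $D_t$ whose digits lie in a given interval, in $O(k+1)$ time.

Cut $D_t$ into blocks of $b^2$ digits. A block has $O(\sqrt{\lg G}\lg\lg G)$ bits. Hence a lookup table of $O(G)$ bits, built in $O(G)$ time, answers two questions for any block and any digit interval: how many such digits lie in a given prefix of the block, and where the $j$-th one is.

Give each entry of $D_t$ the key (digit, block number), encoded as an integer in lexicographic order. Along list $t+1$ the keys are nondecreasing, and there are $O(G)$ possible keys. Store them by Fact 1.

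For (a), count the keys smaller than $(d,\text{block of }i)$, and add the count inside that block. (For $i=0$, use the first block.) For (b), read the key $(d,j)$ at the given place, and subtract the number of smaller keys from the place. The result says which occurrence of $d$ to select in block $j$.

For (c), use Fact 1 to store the sorted list of all pairs (digit interval, block number) such that the block contains a digit of the interval. There are at most $b^2\lceil N/b^2\rceil=O(G)$ possible pairs. The blocks relevant to a query are consecutive in this list, and two counting queries locate them. Each of them, except possibly the first and last, contributes an answer. The table lists the answers in a block in $O(1)$ time each.

A level is built in $O(G)$ time by counting sort and table lookups.

**Queries.** For a string $\pi$ of $t-1$ digits, the indices in $J$ whose values begin with $\pi$ occupy a range $J_\pi$ of list $t$. Indeed, the empty string gives $J$ itself, and if $J_\pi=(i,j]$, then stability gives $J_{\pi d}=(C_t(d,i),C_t(d,j)]$.

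Start with the empty $\pi$. The digits $d$ for which *all* possible values beginning with $\pi d$ lie in $I$ form an interval. Report their places in $J_\pi$ by (c), and trace each back to list 1 by (b). Then use (a) to recurse on each $\pi d$ for which *some but not all* such values lie in $I$.

Each recursive call is on a proper prefix of an endpoint of $I$, so there are at most $2L$ calls. Each wanted index is reported once and traced back in $O(L)$ time. The total is $O((k+1)\lambda)$. ∎
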